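\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\begin{document}

\begin{center}
{\large\textbf{\uppercase{Short proofs of stabilisation and blow-up for the damped focusing cubic wave equation}}}

\vspace{\baselineskip}

{\large Claude. Autonomous unpublished manuscript}

\vspace{\baselineskip}
\end{center}

\noindent
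\textbf{Abstract.} We give short proofs of the three main results of Perrin on the damped focusing cubic wave equation on a compact manifold of dimension $3$: the dichotomy below the ground state energy and, under the geometric control condition, exponential stabilisation in the potential well and convergence of global solutions to stationary ones. The stabilisation argument stays in the energy space until its last step. A Gaussian convolution in time and the implicit function theorem show that a solution bounded on the whole time axis is analytic in time, and elliptic unique continuation then applies in imaginary time. This replaces the fractional regularity bootstrap, the Hale--Raugel theorem and the Robbiano--Zuily theorem. One first-order differential inequality gives both blow-up and the boundedness of global solutions.

\section*{Introduction}

We work on a smooth compact connected Riemannian $3$-manifold, with interior $\Omega$ and possibly empty boundary $\partial\Omega$. We fix $\beta\in\R$ for which
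\[\norm{u}_{H_0^1}^2=\int_\Omega\left(|\nabla u|^2+\beta|u|^2\right)\mathrm{d}x\gtrsim\norm{u}_{L^2}^2,\quad u\in H_0^1(\Omega),\]
and a damping $\gamma\in L^\infty(\Omega,\R_+)$. The object of this article is the equation
\begin{equation}\label{NLW}\tag{$\ast$}
\left\{
\begin{array}{rcll}
\partial_t^2u-\Delta u+\gamma\partial_tu+\beta u&=&u^3&\quad\text{in }\R_+\times\Omega,\\
(u(0),\partial_tu(0))&=&(u^0,u^1)&\quad\text{in }\Omega,\\
u&=&0&\quad\text{on }\R_+\times\partial\Omega,
\end{array}
\right.
\end{equation}
with real data in the Hilbert space $X=H_0^1(\Omega)\times L^2(\Omega)$. A capital letter stands for the corresponding pair, as in $U=(u,\partial_tu)$. Put
\[J(u)=\frac12\norm{u}_{H_0^1}^2-\frac14\norm{u}_{L^4}^4,\quad K(u)=\norm{u}_{H_0^1}^2-\norm{u}_{L^4}^4,\quad E(u^0,u^1)=J(u^0)+\frac12\norm{u^1}_{L^2}^2.\]
A \emph{stationary solution} is a function $w\in H_0^1(\Omega)$ with $-\Delta w+\beta w=w^3$. It satisfies $K(w)=0$. The ground state energy is
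\[d=\inf\left\{J(w):w\in H_0^1(\Omega),\ w\neq0,\ K(w)=0\right\},\]
and it is positive by the Sobolev inequality. The region $\{E<d\}$ splits into
\[\K^+=\left\{E(u^0,u^1)<d,\ K(u^0)\geq0\right\}\quad\text{and}\quad\K^-=\left\{E(u^0,u^1)<d,\ K(u^0)<0\right\}.\]

Theorems \ref{thm_dichotomy}, \ref{thm_stab} and \ref{thm_cv} below are the main results of Perrin \cite{Perrin}. We reprove all three under the original assumptions. The first goes back to Payne and Sattinger \cite{PS} when $\gamma=0$; for constant damping, see Gazzola and Squassina \cite{GS}.

\begin{thm}\label{thm_dichotomy}
For every $\gamma\in L^\infty(\Omega,\R_+)$, the forward flow of \eqref{NLW} preserves $\K^+$ and $\K^-$. The maximal time of existence is infinite for data in $\K^+$ and finite for data in $\K^-$.
\end{thm}

The other two results involve generalized geodesics \cite{MS}. As in \cite{BLR,Perrin}, these are assumed to have only contacts of finite order with $\partial\Omega$.

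\begin{defn}
The damping satisfies the \emph{geometric control condition} (GCC) if there are an open set $\omega\subset\Omega$ and numbers $\alpha,L>0$ such that $\gamma\geq\alpha$ almost everywhere on $\omega$ and every generalized geodesic of length $L$ meets $\omega$.
\end{defn}

\begin{thm}\label{thm_stab}
Assume the GCC. There is $\lambda>0$ with the following property. For each $E_0\in[0,d)$, there is $C>0$ such that every solution of \eqref{NLW} with $U(0)\in\K^+$ and $E(U(0))\leq E_0$ satisfies
\[\norm{U(t)}_X\leq Ce^{-\lambda t}\norm{U(0)}_X,\quad t\geq0.\]
\end{thm}

\begin{rem}
On $\K^+$ one has $\norm{U(0)}_X\leq2\sqrt d$ (Lemma \ref{lem_well}), so this contains the statement of \cite{Perrin}, where $\lambda$ may also depend on $E_0$. That the rate can be made uniform was pointed out for the defocusing equation in the introduction of \cite{JL}.
\end{rem}

\begin{thm}\label{thm_cv}
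Assume the GCC, and let $u$ be a solution of \eqref{NLW} defined on $\R_+$. Then $E(U(t))$ has a finite limit $E_\infty$ as $t\to+\infty$, and the following hold.
\begin{enumerate}
\item Every sequence $T_n\to+\infty$ has a subsequence along which $U(T_n+\cdot)\to(w,0)$ in $L^\infty_{\mathrm{loc}}(\R,X)$, where $w$ is a stationary solution with $J(w)=E_\infty$.
\item If the set of stationary solutions with $J(w)=E_\infty$ is at most countable, then $U(t+\cdot)\to(w,0)$ in $L^\infty_{\mathrm{loc}}(\R,X)$ as $t\to+\infty$, for one such $w$.
\end{enumerate}
\end{thm}

The main difficulty in Theorems \ref{thm_stab} and \ref{thm_cv} is to show that a solution which is bounded on $\R$ and dissipates no energy is stationary. The proof in \cite{Perrin} follows Joly and Laurent \cite{JL}. It reaches $H^2\times H^1$ by iterating a fractional estimate of Dehman, Lebeau and Zuazua \cite{DLZ}, obtains analyticity in time from the theorem of Hale and Raugel \cite{HR}, proves smoothness by Schauder theory, and concludes with the uniqueness theorem of Robbiano and Zuily \cite{RZ}. Laurent and Loyola \cite{LL} have since proved a stronger uniqueness result, in finite time and for general subcritical analytic nonlinearities. Their proof also uses a Galerkin decomposition and unique continuation for operators with partially analytic coefficients. Finally, the proof of Theorem \ref{thm_cv} in \cite{Perrin} takes the boundedness of global solutions from a second article \cite{PerrinUniform}.

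We use none of these results. Beyond textbook material, we need three linear facts: decay of the damped semigroup in $X$, one Strichartz estimate, and unique continuation for the Laplacian. The first two are also used in \cite{Perrin}. We keep the plan of \cite{JL} (compactness, analyticity, uniqueness), and each of its steps becomes short.

Compactness comes from a single estimate, in which the difference of two solutions is controlled by its $L^3$ norm (Lemma \ref{lem_key}). This is a quasi-stability inequality in the sense of Chueshov and Lasiecka \cite{CL}. The same lemma gives analyticity. As in \cite{HR}, we recover the high frequencies of the solution from the low ones, but we cut frequencies in \emph{time} rather than in space. The low-frequency part is then entire for free, and the cutoff commutes with the linear damped equation even when $\gamma$ is rough. One application of the implicit function theorem suffices, in a way that recalls the parameter trick for parabolic equations \cite{Angenent}. Lastly, since the solution itself is analytic in time, its time derivative solves an elliptic equation on the imaginary axis. For linear waves, such reductions to an elliptic problem are classical \cite{Masuda,Robbiano}.

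For Theorem \ref{thm_dichotomy}, we use the derivative of Levine's functional \cite{Levine} and a superlinear first-order inequality of the kind used by Georgiev and Todorova \cite{GT}. This avoids the two cases of the blow-up proof in \cite{Perrin}. Combined with a Gronwall argument of Cazenave \cite{Cazenave}, also used in \cite{PerrinUniform}, it shows in a few lines that global solutions are bounded.

\paragraph{Outline of the article.} Section 1 lists the results that we quote and describes $\K^\pm$ in terms of the norm. Section 2 contains the proof of Theorem \ref{thm_dichotomy} and the bound on global solutions. The central statement is Proposition \ref{prop_main}, proved in Section 3 together with Theorem \ref{thm_cv}. Theorem \ref{thm_stab} is deduced from it in Section 4.

\vspace{\baselineskip}
\noindent
\textit{Keywords:} focusing wave equation, localized damping, stabilisation, analyticity in time, unique continuation, blow-up.
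\newline
\textit{MSC2020:} 35B40, 35B44, 35B60, 35L71, 93D20.

\section{Preliminaries}

\subsection{Local theory and three linear results}

Let $e^{tA}$ be the semigroup on $X$ generated by $A(u^0,u^1)=(u^1,\Delta u^0-\beta u^0-\gamma u^1)$. A solution on an interval $I$ is a real function $u$ with $U\in\mathscr{C}^0(I,X)$ and
\begin{equation}\label{eq_duhamel}
U(t)=e^{(t-a)A}U(a)+\int_a^te^{(t-s)A}\left(0,u(s)^3\right)\mathrm{d}s,\quad a,t\in I,\quad a\leq t.
\end{equation}
Since $H_0^1\hookrightarrow L^6$, the map $u\mapsto u^3$ is Lipschitz from bounded subsets of $H_0^1$ to $L^2$, and the standard semilinear theory applies \cite{CH}. Each initial datum has a unique maximal solution, and $\norm{U(t)}_X\to+\infty$ at the maximal time if that time is finite. Solutions belong to $\mathscr{C}^2(I,H^{-1})$, satisfy the equation in $H^{-1}$, and obey
\begin{equation}\label{eq_energy}
\frac{\mathrm{d}}{\mathrm{d}t}E(U)=-\int_\Omega\gamma|\partial_tu|^2\dd x,\qquad\frac{\mathrm{d}}{\mathrm{d}t}\norm{U}_X^2=2\int_\Omega\left(u^3\partial_tu-\gamma|\partial_tu|^2\right)\mathrm{d}x.
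\end{equation}

The first linear result is due to Rauch and Taylor \cite{RT} and Bardos, Lebeau and Rauch \cite{BLR}. For $\gamma\in L^\infty$, it is the case $s=0$ of \cite[Proposition 2.3]{JL}.

\begin{thm}[Linear decay]\label{thm_linear}
Under the GCC, there are $M\geq1$ and $\mu>0$ such that $\norm{e^{tA}}_{\mathscr{L}(X)}\leq Me^{-\mu t}$ for $t\geq0$.
\end{thm}

The second is due to Kapitanski \cite{Kapitanski} if $\partial\Omega=\emptyset$, and to Blair, Smith and Sogge \cite{BSS} otherwise; see also \cite[Theorem 2.1]{JL}.

\begin{thm}[Strichartz estimate]\label{thm_strichartz}
If $Z\in\mathscr{C}^0([0,1],X)$ and $\partial_t^2z-\Delta z=g\in L^1((0,1),L^2)$, then
\[\norm{z}_{L^4((0,1),L^{12})}\lesssim\norm{Z(0)}_X+\norm{g}_{L^1((0,1),L^2)}.\]
\end{thm}

The third is Aronszajn's theorem \cite{Aronszajn}; see also \cite[Theorem 17.2.6]{Hormander}.

\begin{thm}[Elliptic unique continuation]\label{thm_uc}
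Let $N$ be a smooth connected Riemannian manifold without boundary, compact or not. If $v\in H^2_{\mathrm{loc}}(N,\C)$ vanishes on a nonempty open set and $|\Delta_Nv|\leq C|v|$ almost everywhere for some constant $C$, then $v=0$.
\end{thm}

We will also use the following consequence of the H\"older and Sobolev inequalities:
\begin{equation}\label{eq_interp}
\norm{z}_{L^3}\lesssim\norm{z}_{L^2}^{1/2}\norm{z}_{H_0^1}^{1/2}.
\end{equation}

\subsection{The potential well}

The next lemma is classical, and is all that we need to know about $d$.

\begin{lem}\label{lem_well}
If $(u^0,u^1)\in\K^+$, then $\norm{(u^0,u^1)}_X^2\leq4E(u^0,u^1)<4d$. If $(u^0,u^1)\in\K^-$, then $\norm{u^0}_{H_0^1}^2>4d$.
\end{lem}

\begin{proof}
The first claim follows from $4J(u)=K(u)+\norm{u}_{H_0^1}^2$. If $K(u^0)<0$, then $\theta=\norm{u^0}_{H_0^1}/\norm{u^0}_{L^4}^2$ lies in $(0,1)$ and $K(\theta u^0)=0$. Hence $4d\leq4J(\theta u^0)=\theta^2\norm{u^0}_{H_0^1}^2$.
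\end{proof}

\section{The dichotomy below the ground state energy}

This section does not use the GCC. If $E(U(0))<d$, then $E(U(t))<d$ for $t\geq0$ by \eqref{eq_energy}. By Lemma \ref{lem_well}, the continuous function $\norm{u(t)}_{H_0^1}^2-4d$ never vanishes, and its sign determines which of $\K^+$ and $\K^-$ contains $U(t)$. Both sets are therefore preserved. A solution in $\K^+$ is bounded in $X$, so it is defined on $\R_+$. Of Theorem \ref{thm_dichotomy}, only the blow-up remains to be proved.

\subsection{Bounds for global solutions}

Given a solution $u$, set
\[h(t)=\int_\Omega\left(u\,\partial_tu+\frac\gamma2u^2\right)\mathrm{d}x.\]
Pairing the equation with $u$ gives $h'=\norm{\partial_tu}_{L^2}^2-K(u)$. By the definition of $E$, this can be written in two ways:
\begin{align}
h'&=2\norm{\partial_tu}_{L^2}^2+\frac12\norm{u}_{L^4}^4-2E(U),\label{eq_h1}\\
h'&=3\norm{\partial_tu}_{L^2}^2+\norm{u}_{H_0^1}^2-4E(U).\label{eq_h2}
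\end{align}

\begin{lem}\label{lem_global}
If $u$ is a solution on $\R_+$, then $h$ and $\norm{U}_X$ are bounded on $\R_+$.
\end{lem}

\begin{proof}
As $\Omega$ has finite volume, $|h|\lesssim\norm{u}_{L^4}\norm{\partial_tu}_{L^2}+\norm{u}_{L^4}^2$. Young's inequality gives
\[|h|^{4/3}\lesssim1+\norm{\partial_tu}_{L^2}^2+\norm{u}_{L^4}^4.\]
By \eqref{eq_h1} and $E(U)\leq E(U(0))$, there are thus $c,m>0$ such that
\[h'(t)\geq c|h(t)|^{4/3}\quad\text{whenever }|h(t)|\geq m.\]
In particular, $h\geq\min(h(0),-m)$. If $h(t_0)\geq m$ for some $t_0$, then $h\geq m$ on $[t_0,+\infty)$, and the positive function $h^{-1/3}$ has derivative at most $-c/3$ there. This is impossible, so $h$ is bounded.

Now let $y=\norm{U}_X^2$. By \eqref{eq_h2}, $y\leq h'+4E(U(0))$, so there is $B$ with $\int_{t-1}^ty\leq B$ for all $t\geq1$. By \eqref{eq_energy} and the Sobolev inequality, $y'\leq Cy^2$. Given $t\geq1$, choose $s\in[t-1,t]$ with $y(s)\leq B$. Gronwall's lemma yields $y(t)\leq y(s)\exp\left(C\int_s^ty\right)\leq Be^{CB}$.
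\end{proof}

\subsection{Blow-up}

Let $U(0)\in\K^-$. As long as the solution exists, \eqref{eq_h2} and Lemma \ref{lem_well} give
\[h'(t)\geq4d-4E(U(0))>0.\]
If $u$ were defined on $\R_+$, then $h$ would be unbounded, contrary to Lemma \ref{lem_global}. Theorem \ref{thm_dichotomy} is proved.

\section{Convergence to stationary solutions}

From now on the GCC is assumed. We write $C_R$ for constants depending only on $R$, $\Omega$, $\beta$ and $\gamma$.

\subsection{Sequences of solutions with vanishing dissipation}

\begin{prop}\label{prop_main}
Let $T_n\to+\infty$, and let $u_n$ be solutions on $[-T_n,+\infty)$ with $\norm{U_n(t)}_X\leq R$ for all $n$ and $t$. Suppose that
\begin{equation}\label{eq_dissipation}
\int_{-T}^T\int_\Omega\gamma|\partial_tu_n|^2\dd x\dd t\xrightarrow{n\to\infty}0\quad\text{for every }T>0.
\end{equation}
Then a subsequence of $(U_n)$ converges in $L^\infty_{\mathrm{loc}}(\R,X)$ to $(w,0)$, where $w$ is a stationary solution.
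\end{prop}

The proof rests on the following lemma, which is our only use of the Strichartz estimate.

\begin{lem}\label{lem_key}
Let $u$ and $v$ be solutions on $[a,+\infty)$ with $\norm{U}_X\leq R$ and $\norm{V}_X\leq R$, and let $t\geq a$. For every real or complex $z\in\mathscr{C}^0([a,t],H_0^1)$,
\begin{equation}\label{eq_key}
\int_a^te^{-\mu(t-s)}\norm{u(s)^2z(s)}_{L^2}\mathrm{d}s\leq C_R\sup_{[a,t]}\norm{z}_{L^3}.
\end{equation}
Moreover,
\begin{equation}\label{eq_diff}
\norm{U(t)-V(t)}_X\leq C_R\Big(e^{-\mu(t-a)}+\sup_{[a,t]}\norm{u-v}_{L^3}\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $g=u^3-\beta u-\gamma\partial_tu$ is bounded in $L^2$ by $C_R$. By Theorem \ref{thm_strichartz}, the integral of $\norm{u(s)}_{L^{12}}^2$ over any interval of length $1$ in $[a,+\infty)$ is at most $C_R$. Since $\norm{u^2z}_{L^2}\leq\norm{u}_{L^{12}}^2\norm{z}_{L^3}$, summing a geometric series gives \eqref{eq_key}. For \eqref{eq_diff}, subtract the formulas \eqref{eq_duhamel} for $U$ and $V$, and use Theorem \ref{thm_linear}, the bound $|u^3-v^3|\leq\frac32(u^2+v^2)|u-v|$, and \eqref{eq_key} for both $u$ and $v$.
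\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
There are three steps.

\paragraph{Step 1: compactness.} The functions $u_n$ are bounded in $H_0^1$ and $R$-Lipschitz in time with values in $L^2$. By \eqref{eq_interp}, they are equicontinuous with values in $L^3$. The theorems of Rellich and Ascoli give a subsequence converging in $L^3$, uniformly on compact time intervals. Along this subsequence, \eqref{eq_diff} with $a=-2T$ shows that
\[\limsup_{n,m\to\infty}\ \sup_{|t|\leq T}\norm{U_n(t)-U_m(t)}_X\leq C_Re^{-\mu T},\quad T>0.\]
The left-hand side is nondecreasing in $T$, so it is zero. Hence $U_n$ converges in $L^\infty_{\mathrm{loc}}(\R,X)$. Passing to the limit in \eqref{eq_duhamel} and \eqref{eq_dissipation}, we obtain a solution $u$ on $\R$ with
\[\norm{U(t)}_X\leq R\quad\text{and}\quad\gamma\,\partial_tu(t)=0,\quad t\in\R.\]
It remains to prove that $\partial_tu=0$. These properties are invariant under time translation, so it is enough to prove that $\partial_tu(0)=0$.

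\paragraph{Step 2: analyticity in time.} We show that, near $t=0$, the function $u$ extends holomorphically with values in $H_0^1$. All function spaces are now complex. Let $\B$ be the Banach space of functions $z\in\mathscr{C}^0(\R,H_0^1)\cap\mathscr{C}^1(\R,L^2)$ for which $\norm{z}_\B=\sup_\R\norm{Z}_X$ is finite. For $g:\R\to L^2$ bounded and continuous, define $Gg$ by
\[(Gg,\partial_tGg)(t)=\int_{-\infty}^te^{(t-s)A}(0,g(s))\dd s.\]
By Theorem \ref{thm_linear}, $Gg\in\B$ and $\norm{Gg}_\B\lesssim\sup_\R\norm{g}_{L^2}$. Thus $z\mapsto G(z^3)$ is a continuous cubic polynomial on $\B$. Write $u_s=u(\cdot+s)$ for $s\in\R$. Letting $a\to-\infty$ in \eqref{eq_duhamel}, \eqref{eq_key} and \eqref{eq_diff}, and using \eqref{eq_interp} in the last case, we find
\begin{equation}\label{eq_three}
u_s=G(u_s^3),\qquad\norm{G(u^2z)}_\B\leq C_R\sup_\R\norm{z}_{L^3}\quad(z\in\B),\qquad\norm{u_s-u}_\B\leq C_R|s|^{1/2}.
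\end{equation}

For $\delta>0$, let $\rho(t)=(\delta\sqrt\pi)^{-1}e^{-t^2/\delta^2}$, and let $Pz=\rho*z$ be the convolution in time. For $z\in\B$, we have $\norm{Pz}_\B\leq\norm{z}_\B$ and
\[\norm{z(t)-Pz(t)}_{L^2}\leq\sup_\R\norm{\partial_tz}_{L^2}\int_\R|\sigma|\rho(\sigma)\dd\sigma\leq\delta\norm{z}_\B.\]
By \eqref{eq_interp} and \eqref{eq_three}, it follows that $\norm{G(u^2(z-Pz))}_\B\leq C_R\sqrt\delta\norm{z}_\B$. We fix $\delta$ so that $3C_R\sqrt\delta<1$.

The map $\zeta\mapsto\rho(\cdot+\zeta)$ is entire with values in $L^1(\R)$. Hence $p(\zeta)=\rho(\cdot+\zeta)*u$ is entire with values in $\B$, and $p(s)=Pu_s$ for real $s$. Consider the holomorphic map
\[\Phi:\C\times\B\to\B,\qquad\Phi(\zeta,z)=z-G\left((p(\zeta)+z-Pz)^3\right).\]
By \eqref{eq_three}, $\Phi(s,u_s)=0$ for real $s$. The partial differential of $\Phi$ in $z$ at $(0,u)$ is
\[z\longmapsto z-3G\left(u^2(z-Pz)\right),\]
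which is invertible by the choice of $\delta$. By the implicit function theorem, the zeros of $\Phi$ near $(0,u)$ form the graph of a holomorphic map $\zeta\mapsto z_\zeta\in\B$. Since $u_s\to u$ in $\B$ as $s\to0$, we have $z_s=u_s$ for small real $s$. Therefore $\zeta\mapsto z_\zeta(0)\in H_0^1$ is holomorphic on a disc $D=\{|\zeta|<2r\}$ and agrees with $u$ on $D\cap\R$. We still denote it by $u$.

\paragraph{Step 3: imaginary time.} For $\zeta\in D\cap\R$, we have
\begin{equation}\label{eq_complex}
(-\Delta+\beta)u(\zeta)=u(\zeta)^3-u''(\zeta)\ \text{ in }H^{-1}(\Omega),\qquad u'(\zeta)|_\omega=0\ \text{ in }L^2(\omega).
\end{equation}
Every term is holomorphic in $\zeta$, so \eqref{eq_complex} holds on all of $D$. The function $u^3-u''$ is holomorphic with values in $L^2$, and $(-\Delta+\beta)^{-1}$ is bounded from $L^2$ to $H^2$. Thus $u$ is holomorphic with values in $H^2(\Omega)\hookrightarrow L^\infty(\Omega)$.

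On the connected manifold $N=(-r,r)\times\Omega$, set $v(s,\cdot)=u'(is)$. Then $v\in H^2(N)$, and differentiating \eqref{eq_complex} gives
\[\left(\partial_s^2+\Delta\right)v=\left(\beta-3u(is)^2\right)v\ \text{ in }N,\qquad v=0\ \text{ in }(-r,r)\times\omega.\]
The potential $\beta-3u(is)^2$ is bounded on $N$, so $v=0$ by Theorem \ref{thm_uc}. In particular, $\partial_tu(0)=v(0,\cdot)=0$.
\end{proof}

\subsection{The limit of a global solution}

We prove Theorem \ref{thm_cv}. By Lemma \ref{lem_global}, $U$ is bounded in $X$. The nonincreasing function $E(U(t))$ therefore has a finite limit $E_\infty$, and \eqref{eq_energy} gives
\[\int_0^\infty\int_\Omega\gamma|\partial_tu|^2\dd x\dd t=E(U(0))-E_\infty<+\infty.\]
Hence Proposition \ref{prop_main} applies to $u_n=u(T_n+\cdot)$ whenever $T_n\to+\infty$. As $E$ is continuous on $X$, the limit satisfies $J(w)=E_\infty$. This is the first assertion.

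It follows that $U(\R_+)$ is relatively compact in $X$. The limit set $\Lambda=\bigcap_{T\geq0}\overline{U([T,+\infty))}$ is then a decreasing intersection of nonempty compact connected sets, so it is nonempty and connected. Its elements have the form $(w,0)$, with $w$ stationary and $J(w)=E_\infty$. Under the assumption of the second assertion, $\Lambda$ is a connected metric space which is at most countable, hence a single point $(w,0)$. By relative compactness, $U(t)\to(w,0)$ in $X$ as $t\to+\infty$, which is the second assertion.

\section{Exponential decay in the potential well}

We prove Theorem \ref{thm_stab} in two steps, with any $\lambda\in(0,\mu)$. Fix $E_0\in[0,d)$, and consider the solutions with $U(0)\in\K^+$ and $E(U(0))\leq E_0$. By Theorem \ref{thm_dichotomy} and Lemma \ref{lem_well}, they are defined on $\R_+$ and satisfy
\begin{equation}\label{eq_coercive}
\norm{U(t)}_X^2\leq4E(U(t))\leq4E(U(0))\leq\min\left(4d,\ 2\norm{U(0)}_X^2\right),\quad t\geq0.
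\end{equation}

\paragraph{Step 1: the energy becomes small in a uniform time.} Let $\eta>0$. We claim that there is $T\geq0$ such that $E(U(T))\leq\eta$ for all these solutions. Otherwise, for each $n\geq1$, one of them satisfies $E(U_n(2n^2))>\eta$. By \eqref{eq_coercive}, the total energy that it dissipates is at most $d$. Cutting $[0,2n^2]$ into $n$ equal intervals, we find $T_n\in[n,2n^2-n]$ with
\[\int_{T_n-n}^{T_n+n}\int_\Omega\gamma|\partial_tu_n|^2\dd x\dd t\leq\frac dn.\]
Proposition \ref{prop_main}, applied to $u_n(T_n+\cdot)$, gives a stationary solution $w$ with $\eta\leq J(w)\leq E_0<d$. Then $w\neq0$ and $K(w)=0$, which contradicts the definition of $d$.

\paragraph{Step 2: decay of small solutions.} Let $S$ be such that $\norm{z^3}_{L^2}\leq S\norm{z}_{H_0^1}^3$ on $H_0^1$, and take the time $T$ of Step 1 for $\eta=(\mu-\lambda)/(4MS)$. For $t\geq T$, \eqref{eq_coercive} gives $M\norm{u(t)^3}_{L^2}\leq(\mu-\lambda)\norm{U(t)}_X$. By \eqref{eq_duhamel} and Theorem \ref{thm_linear}, the function $y(t)=e^{\mu(t-T)}\norm{U(t)}_X$ satisfies
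\[y(t)\leq My(T)+(\mu-\lambda)\int_T^ty(s)\dd s,\quad t\geq T.\]
Gronwall's lemma yields $\norm{U(t)}_X\leq Me^{-\lambda(t-T)}\norm{U(T)}_X$ for $t\geq T$. Using \eqref{eq_coercive} on $[0,T]$, we conclude that
\[\norm{U(t)}_X\leq\sqrt2\,Me^{\lambda T}e^{-\lambda t}\norm{U(0)}_X,\quad t\geq0.\]
Theorem \ref{thm_stab} is proved.

\end{document}
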